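\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{alg}{Algorithm}
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ran}{\operatorname{ran}}

\title{\LARGE \bf Elementary convergence proofs for asynchronous generalized Nash equilibrium seeking, with a corrected step-size condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the convergence theorem of Yi and Pavel for ADAGNES, an asynchronous algorithm that seeks a generalized Nash equilibrium using delayed information. The theorem is false as printed: a two-player game without delays meets all its hypotheses, yet the multipliers fail to converge under every activation order. We prove two corrected versions directly, without maximal monotone operators, averaged operators or any theorem on asynchronous iterations. The first has a half-page proof. It works in the update model that the original argument needs, and keeps the printed step-size bound up to one explicit factor. The second treats ADAGNES exactly as defined, with arbitrary clock rates and bounded delays. It reaches the full conclusion of Yi and Pavel, and only the bound on the relaxation parameter is tightened.
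\end{abstract}

\begin{IEEEkeywords}
generalized Nash equilibrium, asynchronous algorithm, bounded delay, gap function, counterexample
\end{IEEEkeywords}

\section{Introduction}

When selfish agents share a resource over a network, both their costs and their feasible sets are coupled, and the natural solution is a generalized Nash equilibrium (GNE). Large networks call for methods that compute it without a common clock. Yi and Pavel \cite{YP} proposed such a method, ADAGNES. Their main result, \cite[Theorem 2]{YP}, asserts its almost sure convergence under bounded delays and an explicit fixed step-size.

Their proof represents the synchronous update as a preconditioned forward-backward operator and shows that this operator is averaged. It then invokes the ARock theorem \cite{ARock}, which rests on a specially designed metric on histories of iterates. \cite{Cen} took the same route for inequality constraints and node variables. \cite{Li} analyzed a different GNE algorithm, again with a metric that absorbs the delays. In optimization, \cite{CF,Wu} adapted ARock to primal-dual methods, where the condition number of the preconditioner enters the step-size, and \cite{LP} treated bounded delays under strong convexity.

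However, ADAGNES does not meet the hypotheses of ARock, and \cite[Theorem 2]{YP} {\it cannot be proved at its printed strength}: Proposition \ref{counter} is a counterexample. We therefore prove two corrections, which are independent of each other.
\begin{itemize}
\item Theorem \ref{explicit} is the short replacement for the original argument. In the update model of ARock, the printed bound is valid once its constant $c\in(0,1)$ is restricted to $(0,1/\kappa)$, for an explicit $\kappa$. Bounds of this form go back to \cite{CF,Wu}. Our point is the proof, in which one inequality replaces the operator theory and one summation replaces ARock.
\item Theorem \ref{main} concerns ADAGNES itself. Under the assumptions of \cite{YP}, it gives the conclusion of \cite{YP} for relaxation parameters $\eta\le\eta_0/(\Psi+1)$, where $\Psi$ bounds the delays. The other three step-sizes need no condition. The proof is longer, and $\eta_0$ is not given in closed form. We know of no earlier proof that covers this algorithm with unequal rates or nonzero delays.
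\end{itemize}

Several ingredients are borrowed. The preconditioning metric is that of \cite{Condat,Vu}, as used in \cite{YP}. Summing delay errors over time is classical \cite{BT}, and averaging over time windows is standard in stochastic approximation. The gap function is Fukushima's \cite{Fuk}, and it was paired with a squared distance in the study of projected dynamics \cite{XW}.

Section \ref{prelim} fixes the notation, and Section \ref{game} describes the game. Section \ref{algo} states the algorithm and the counterexample. Section \ref{analysis} proves the two theorems, and Section \ref{concl} concludes.

\section{Notations and preliminaries}\label{prelim}

{\it Notations}: $\|\cdot\|$ is the Euclidean norm. For positive definite $\Phi$, we put $\ip{x}{y}_\Phi=x^T\Phi y$ and $\|x\|_\Phi^2=\ip{x}{x}_\Phi$. Vectors are stacked by $col(\cdot)$. For a closed convex set $\Omega$, $P_\Omega$ is the projection and $N_\Omega$ is the normal cone. Recall that $P_\Omega$ is $1$-Lipschitz, and that $y=P_\Omega(x)$ if and only if $x-y\in N_\Omega(y)$. Given a filtration $(\mathcal F_k)$ and a horizon $K$, we write
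\[
\E_k=\E[\,\cdot\mid\mathcal F_k],\qquad \Sigma[a_k]=\sum_{k=0}^{K-1}\E a_k .
\]

We use the Robbins--Siegmund theorem \cite{RS} once. It says that if $a_k,b_k\ge0$ are adapted, $\E_ka_{k+1}\le a_k+b_k$, and $\sum_kb_k<\infty$ almost surely (a.s.), then $a_k$ converges a.s. We also use the following standard form of Opial's argument, cf.\ \cite{CP}, which holds in any norm.

\begin{lem}\label{opial}
Let $Z\subset\R^d$ be nonempty and let $y_k$ be random vectors. Suppose that $\|y_k-y\|$ converges a.s.\ for each $y\in Z$, and that a.s.\ all cluster points of $(y_k)$ lie in $Z$. Then $y_k$ converges a.s.\ to a point of $Z$.
\end{lem}
{\bf Proof:} Outside one null set, $\|y_k-y\|$ converges for all $y$ in a countable dense subset of $Z$, hence for all $y\in Z$. So $(y_k)$ is bounded and has a cluster point $\bar y\in Z$. The limit of $\|y_k-\bar y\|$ must then be $0$. \hfill$\Box$

\section{Game formulation}\label{game}

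There are $N\ge2$ players. Player $i$ chooses $x_i\in\Omega_i\subset\R^{n_i}$ to minimize $f_i(x_i,x_{-i})$. With $\Omega=\prod_i\Omega_i\subset\R^n$, $A_i\in\R^{m\times n_i}$ and $b_i\in\R^m$, the profile $x$ must lie in
\[
X=\Big\{x\in\Omega:\ \sum_iA_ix_i=\sum_ib_i\Big\}.
\]
The pseudo-gradient is $F=col(F_1,\dots,F_N)$, where $F_i=\nabla_{x_i}f_i$. The next two assumptions are those of \cite{YP}.

\begin{assum}\label{a1}
Each $\Omega_i$ is closed and convex and has an interior point. For each $i$ and each $x_{-i}\in\prod_{j\ne i}\Omega_j$, some $x_i$ satisfies $(x_i,x_{-i})\in X$. Each $f_i$ is convex and $C^1$ in $x_i$.
\end{assum}

\begin{assum}\label{a2}
There are $\upsilon,\chi>0$ such that $\ip{F(x)-F(y)}{x-y}\ge\upsilon\|x-y\|^2$ and $\|F(x)-F(y)\|\le\chi\|x-y\|$ for all $x,y\in\Omega$.
\end{assum}

The {\it variational GNE} is the point $x^*\in X$ with $-F(x^*)\in N_X(x^*)$. It exists and is unique because $F$ is continuous and strongly monotone on a nonempty closed convex set \cite[Theorem 2.3.3]{FP}. We call $\lambda^*\in\R^m$ a {\it multiplier} if
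\begin{equation}\label{kkt}
-F_i(x^*)-A_i^T\lambda^*\in N_{\Omega_i}(x_i^*),\qquad i=1,\dots,N.
\end{equation}
Multipliers exist. Indeed, for each $i$, Assumption \ref{a1} gives a point of $X$ whose components other than the $i$th are interior. The mean of these points lies in $X\cap int(\Omega)$. Hence $N_X(x^*)$ is the sum of the normal cones of $\Omega$ and of the affine constraint \cite[Corollary 23.8.1]{Rock}, which gives \eqref{kkt}.

\section{Asynchronous distributed GNE computation}\label{algo}

\subsection{Communication graph and algorithm}

The players are the nodes of a connected graph with $M$ arbitrarily oriented edges. For an edge $l$ from $i$ to $j$, column $l$ of the incidence matrix $V\in\R^{N\times M}$ has $V_{il}=-1$, $V_{jl}=1$ and zeros elsewhere. Player $i$ owns $x_i$, a local multiplier $\lambda_i\in\R^m$, and a variable $z_l\in\R^m$ for each edge leaving $i$. The state is $w=col(\Lambda,z,x)$, where $\Lambda=col(\lambda_i)$ and $z=col(z_l)$. Let $U_i$ be the coordinate projection onto the variables of player $i$.

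\begin{assum}\label{a3}
At step $k$, one player $i_k$ is active and reads $\hat w_k=\sum_jU_jw_{k-\delta_j^k}$, where $0\le\delta^k_j\le\min\{\Psi,k\}$. The past $\mathcal F_k$ contains $w_0,\dots,w_k$ and $i_0,\dots,i_{k-1}$, and $\mathbb P(i_k=i\mid\mathcal F_k)=p_i>0$.
\end{assum}

The $p_i$ are the normalized rates of the Poisson clocks in \cite{YP}, and $p_{\min}=\min_ip_i$. The delays may depend on the past and on $i_k$. The start $w_0$ is fixed, with $x_0\in\Omega$. Thus each $w_k$ takes finitely many values, and all finite sums of expectations below are finite.

\begin{alg}[ADAGNES \cite{YP}]\label{adagnes}
Fix $\sigma,\gamma,\tau,\eta>0$. The active player $i=i_k$ sees its own variables without delay, that is, $U_i\hat w_k=U_iw_k$. With $\hat r_j=A_j\hat x_j+\sum_lV_{jl}\hat z_l-b_j$ and $\hat y_j=\hat\lambda_j+2\sigma\hat r_j$, it sets
\begin{align*}
\lambda_i&\leftarrow\lambda_i+\eta\sigma\hat r_i,\\
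z_l&\leftarrow z_l-\eta\gamma(\hat y_j-\hat y_i)\qquad\text{for each edge $l$ from $i$ to $j$},\\
x_i&\leftarrow(1-\eta)x_i+\eta P_{\Omega_i}\big[x_i-\tau(F_i(\hat x)+A_i^T\hat y_i)\big].
\end{align*}
\end{alg}

Let $\bA=diag\{A_1,\dots,A_N\}$, $\bV=V\otimes I_m$ and $\mathbf b=col(b_i)$. The condition of \cite{YP} on $\sigma,\gamma,\tau$ is
\begin{equation}\label{Phi}
\Phi:=\begin{pmatrix}\sigma^{-1}I&\bV&\bA\\ \bV^T&\gamma^{-1}I&0\\ \bA^T&0&\tau^{-1}I\end{pmatrix}\succeq\delta I,\qquad \delta>\frac{\chi^2}{2\upsilon}.
\end{equation}
The condition on $\eta$ is that, for some $c\in(0,1)$,
\begin{equation}\label{printed}
0<\eta\le\frac{c\,Np_{\min}\,\theta}{2\Psi\sqrt{p_{\min}}+1},\qquad \theta:=2-\frac{\chi^2}{2\delta\upsilon}.
\end{equation}
Theorem 2 of \cite{YP} claims that Assumptions \ref{a1}--\ref{a3}, \eqref{Phi} and \eqref{printed} imply that
\begin{equation}\label{goal}
\text{a.s., $x_k\to x^*$ and all the $\lambda_{i,k}$ converge to one common multiplier.}
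\end{equation}

\subsection{A counterexample to the printed bound}

\begin{prop}\label{counter}
There is an instance satisfying Assumptions \ref{a1}--\ref{a3}, \eqref{Phi} and \eqref{printed} in which the sequence $\Lambda_k$ of Algorithm \ref{adagnes} fails to converge for every activation order.
\end{prop}

{\bf Proof:} Take two players, one edge from $1$ to $2$, $p_1=p_2=\frac12$ and $\Psi=0$. Let $\Omega_i=[-1,1]$, $f_i=x_i^2/48$, $b_i=0$ and $A_i=a$, for any $a\in[0,\frac1{100}]$. The assumptions hold with $\upsilon=\chi=\frac1{24}$. Choose
\[
\sigma=\gamma=\tau=\tfrac23,\qquad \delta=\tfrac1{12},\qquad \eta=\tfrac32 .
\]
The least eigenvalue of $\Phi$ is $\frac32-\sqrt{2+a^2}>\frac1{12}$, and $\chi^2/(2\upsilon)=\frac1{48}$, so \eqref{Phi} holds. Since $\theta=\frac74$, \eqref{printed} holds with $c=\frac67$.

Start from $x=0$, $\Lambda=0$, $z=2$. An update replaces $x_i$ by a point of $-\frac12x_i+\frac32[-1,1]$, so $|x_i|\le3$ at all times. Put $\zeta=\lambda_2-\lambda_1+z$. The two possible updates are
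\begin{align*}
\text{player 1:}&\quad \zeta^+=-\tfrac23z-ax_1-\tfrac43a(x_2-x_1),& z^+&=-\zeta-\tfrac23z-\tfrac43a(x_2-x_1),\\
\text{player 2:}&\quad \zeta^+=\zeta+z+ax_2,& z^+&=z .
\end{align*}
In each formula, the terms containing $a$ total at most $11a<\frac13$ in absolute value. Let $\Gamma=\{\zeta\ge1,\ z\ge2\}$. Then player 1 maps $\pm\Gamma$ into $\mp\Gamma$, and player 2 maps $\pm\Gamma$ into itself. We start in $\Gamma$, so $|z_k|\ge2$ for all $k$. At every step the active multiplier therefore moves by $|ax_i\pm z|>1$. \hfill$\Box$

For $a=0$ we have $x_k\equiv0$, so the failure is not caused by iterates leaving $\Omega$.

\begin{rem}\label{gaps}
The appeal to ARock in \cite{YP} overlooks three differences.
(a) ARock's bound is for orthogonal blocks, and the $U_i$ are not orthogonal in the $\Phi$-metric. The counterexample exploits this.
(b) ARock divides the step of player $i$ by $Np_i$.
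(c) ARock draws $i_k$ independently of $\hat w_k$. Together with $U_{i_k}\hat w_k=U_{i_k}w_k$, this would force $\hat w_k=w_k$.
\end{rem}

\section{Algorithm development and analysis}\label{analysis}

\subsection{The algorithm as a relaxed projection}

Let $\mathcal C=\R^{Nm}\times\R^{Mm}\times\Omega$, $D=diag\{\sigma I,\gamma I,\tau I\}$ and $r=r(w)=\bA x+\bV z-\mathbf b$. Define
\begin{align*}
H(w)&=col\big(-r,\ \bV^T(\Lambda+2\sigma r),\ F(x)+\bA^T(\Lambda+2\sigma r)\big),\\
g(w)&=P_{\mathcal C}\big(w-DH(w)\big)-w=col(g^\Lambda,g^z,g^x),\\
\nu(w)&=-H(w)-D^{-1}g(w).
\end{align*}
Then $g^\Lambda=\sigma r$, and Algorithm \ref{adagnes} reads
\begin{equation}\label{iter}
w_{k+1}=w_k+\eta\,U_{i_k}g(\hat w_k).
\end{equation}
Write $\tilde x=x+g^x$. By the characterization of the projection,
\begin{equation}\label{normal}
\nu(w)=col(0,0,\nu_1,\dots,\nu_N),\qquad \nu_i\in N_{\Omega_i}(\tilde x_i).
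\end{equation}

\begin{lem}\label{zeros}
Suppose Assumptions \ref{a1}--\ref{a2} hold. Every zero of $g$ has the form $col(\mathbf 1_N\otimes\lambda^*,z^*,x^*)$ with $\lambda^*$ a multiplier, and every multiplier arises in this way.
\end{lem}
{\bf Proof:} The equation $g(w)=0$ says that $r=0$, $\bV^T\Lambda=0$ and $-F(x)-\bA^T\Lambda\in N_\Omega(x)$. By connectivity, $\ker V^T=\R\mathbf 1_N$ and $\ran V=\mathbf 1_N^\perp$. So $\bV^T\Lambda=0$ means that the $\lambda_i$ agree, and $r=0$ is solvable in $z$ exactly when $\sum_i(A_ix_i-b_i)=0$. The last condition then gives $-F(x)\in N_X(x)$, so $x=x^*$, and it becomes \eqref{kkt}. \hfill$\Box$

\subsection{Convergence with an explicit step-size}

Here we adopt conventions (b) and (c) of Remark \ref{gaps}, and study
\begin{equation}\label{scaled}
w_{k+1}=w_k+\frac{\eta}{Np_{i_k}}U_{i_k}g(\hat w_k),\qquad \hat w_k\ \text{is $\mathcal F_k$-measurable},
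\end{equation}
where the active block may also be delayed. The iterates can leave $\Omega$, so we need Assumption \ref{a2} on all of $\R^n$, as the averagedness argument of \cite{YP} implicitly does.

Let $\kappa$ be the least constant such that $\sum_i\|U_iw\|_\Phi^2\le\kappa\|w\|_\Phi^2$ for all $w$. The difference $\|w\|_\Phi^2-\sum_i\|U_iw\|^2_\Phi$ equals $2\sum_l\ip{z_l}{\lambda_{j(l)}}$, where $j(l)$ is the head of edge $l$. Hence $1\le\kappa\le1+\sqrt{d^*}/\delta$, where $d^*$ is the maximal degree.

\begin{thm}\label{explicit}
Suppose Assumptions \ref{a1}--\ref{a3} and \eqref{Phi} hold, with Assumption \ref{a2} on $\R^n$. Then iteration \eqref{scaled} satisfies \eqref{goal} whenever
\begin{equation}\label{correct}
0<\eta<\frac{Np_{\min}\,\theta}{2\Psi\sqrt{\kappa p_{\min}}+\kappa}.
\end{equation}
In particular, \eqref{printed} suffices for every $c\in(0,1/\kappa)$.
\end{thm}

{\bf Proof:} Let $w^*$ be any zero of $g$.

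{\it Step 1: one inequality.} For any $w$, with $g=g(w)$, comparing rows and using $g^\Lambda=\sigma r$ gives
\[
\nu(w^*)-\nu(w)=\Phi g+\begin{pmatrix}0&-\bV&-\bA\\ \bV^T&0&0\\ \bA^T&0&0\end{pmatrix}(w+g-w^*)+\begin{pmatrix}0\\0\\F(x)-F(x^*)\end{pmatrix}.
\]
Take the inner product with $w+g-w^*$. The left side becomes nonpositive by \eqref{normal}, and the skew-symmetric term vanishes. With $t=\|x-x^*\|$, we get
\[
\ip{g}{w+g-w^*}_\Phi\le-\upsilon t^2+\chi t\|g\|\le\frac{\chi^2}{4\upsilon}\|g\|^2\le\frac{\chi^2}{4\upsilon\delta}\|g\|_\Phi^2 .
\]
That is, $2\ip{g(w)}{w-w^*}_\Phi\le-\theta\|g(w)\|_\Phi^2$.

{\it Step 2: one summation.} Put $\hat g_k=g(\hat w_k)$, $h=\eta/N$ and $\bar h=h\sqrt{\kappa/p_{\min}}$. Then $\E_k(w_{k+1}-w_k)=h\hat g_k$ and $\E_k\|w_{k+1}-w_k\|_\Phi^2\le\bar h^2\|\hat g_k\|_\Phi^2$. Step 1 at $\hat w_k$ yields
\begin{equation}\label{fejer}
\E_k\|w_{k+1}-w^*\|_\Phi^2\le\|w_k-w^*\|_\Phi^2-(h\theta-\bar h^2)\|\hat g_k\|_\Phi^2+2h\|\hat g_k\|_\Phi\|w_k-\hat w_k\|_\Phi .
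\end{equation}
Since $w_k-\hat w_k$ is a sum of some of the last $\Psi$ increments, $\Sigma[\|w_k-\hat w_k\|_\Phi^2]\le\Psi^2\bar h^2\,\Sigma[\|\hat g_k\|_\Phi^2]$. Summing \eqref{fejer} and applying Cauchy--Schwarz gives
\[
(h\theta-\bar h^2-2\Psi h\bar h)\,\Sigma[\|\hat g_k\|_\Phi^2]\le\|w_0-w^*\|_\Phi^2 .
\]
The first factor is positive exactly under \eqref{correct}. So $\hat g_k$ and $w_k-\hat w_k$ are a.s.\ square summable. By continuity, every cluster point of $(w_k)$ is a zero of $g$. The last term of \eqref{fejer} is a.s.\ summable, so $\|w_k-w^*\|_\Phi$ converges a.s.\ by Robbins--Siegmund. Lemmas \ref{opial} and \ref{zeros} finish the proof. \hfill$\Box$

\begin{rem}
For equal rates and $\Psi=0$, iteration \eqref{scaled} is ADAGNES. Proposition \ref{counter} thus shows that $\kappa$ cannot be replaced by $1$ in \eqref{correct}.
\end{rem}

\subsection{Convergence of ADAGNES with arbitrary rates and delays}

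We now return to Algorithm \ref{adagnes}, with Assumption \ref{a2} on $\Omega$ only.

\begin{thm}\label{main}
Suppose Assumptions \ref{a1}--\ref{a3} hold, and let $\sigma,\gamma,\tau>0$ be arbitrary. There is $\eta_0>0$, depending only on $\upsilon,\chi,\bA,V,(p_i),\sigma,\gamma,\tau$, such that Algorithm \ref{adagnes} satisfies \eqref{goal} whenever $0<\eta\le\eta_0/(\Psi+1)$.
\end{thm}

The proof needs one fact about the linear part of the algorithm. Put
\[
Q=\sum_ip_iU_i,\qquad J=\begin{pmatrix}0&\sigma V\\-\gamma V^T&-2\sigma\gamma V^TV\end{pmatrix}.
\]
On $\R^{N+M}$, the symbols $U_i,Q,D$ denote the analogous diagonal matrices, with one entry for each $\lambda_i$ and each $z_l$.

\begin{lem}\label{linear}
There are a norm $|\cdot|$ on $\ran J$ and $c_0>0$ such that, for all small $\eta>0$ and all $v\in\ran J$,
\[
\sum_ip_i\,|v+\eta JU_iv|\le(1-c_0\eta)|v|.
\]
\end{lem}
{\bf Proof:} Let $JQv=\xi v$, with $v=col(v_1,v_2)\neq0$ in the complexification of $\ran J\subset\ran V\times\ran V^T$. Put $y=Qv=col(y_1,y_2)$. Then
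\[
(\operatorname{Re}\xi)\,\bar v^TQD^{-1}v=\operatorname{Re}\,(\bar y^TD^{-1}Jy)=-2\sigma\|Vy_2\|^2 .
\]
Suppose $Vy_2=0$. Then $y_2\perp v_2$, so $v_2=0$ because $Q$ is positive and diagonal. The second row of $Jy=\xi v$ gives $V^Ty_1=0$, and likewise $v_1=0$, a contradiction. Hence $\operatorname{Re}\xi<0$.

So $|v|^2=\int_0^\infty\|e^{tJQ}v\|^2dt$ defines a norm on $\ran J$, and in its inner product $2\ip{v}{JQv}=-\|v\|^2$. Thus $\sum_ip_i|v+\eta JU_iv|^2=|v|^2-\eta\|v\|^2+O(\eta^2\|v\|^2)$, and Jensen's inequality gives the claim. \hfill$\Box$

\vskip 2mm
{\bf Proof of Theorem \ref{main}:} Fix a multiplier $\lambda^*$ and a corresponding zero $w^*$ of $g$. The constants in $O(\cdot)$ depend only on the data listed in the theorem. Let $1/\epsilon\geq2$ be an integer that is large in terms of these data, and set $\eta_0=\epsilon^3$ and $T=(\Psi+1)/\epsilon^2$. Then
\[
T>\Psi,\qquad \eta T\le\epsilon,\qquad \sqrt T\le\epsilon T .
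\]
Since $\eta\le1$, all $w_k$ and $\hat w_k$ lie in $\mathcal C$. On $\mathcal C$, the maps $H,g,\nu$ are Lipschitz, and the definition of $H$ gives
\begin{equation}\label{mono}
\ip{H(w)-H(w')}{w-w'}\ge\upsilon\|x-x'\|^2+2\sigma\|r(w)-r(w')\|^2 .
\end{equation}

{\it Step 0: the quantities to be summed.} For $w\in\mathcal C$, let
\[
q=\|g\|^2+\|x-x^*\|^2,\qquad \mu=\lambda_1-\lambda^* .
\]
Let $u$ be the $(N+M)\times m$ matrix with rows $\lambda_i-\lambda^*$ and $z_l-z_l^*$, and let $Y$ be the $N\times m$ matrix with rows $A_i(x_i-x_i^*)$. Arranged in the same rows as $u$, the pair $(g^\Lambda,g^z)$ equals $Ju+BY$, where $B=col(\sigma I,-2\sigma\gamma V^T)$. Hence $Ju$, $\bV(z-z^*)$ and $\bV^T\Lambda$ are $O(\sqrt q)$. By connectivity and the definition of $\nu$, with $\nu^*=\nu(w^*)$,
\begin{equation}\label{mu}
\lambda_i-\lambda^*=\mu+O(\sqrt q),\qquad \nu_i-\nu_i^*=-A_i^T\mu+O(\sqrt q).
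\end{equation}
By \eqref{normal}, the affine functions $\phi_i(y)=\ip{\nu_i}{\tilde x_i-y}$ and $\psi_i(y)=\ip{\nu_i^*}{x_i^*-y}$ are nonnegative on $\Omega_i$. They satisfy
\begin{equation}\label{split}
\ip{\nu_i-\nu_i^*}{y-x_i^*}=\phi_i(x_i^*)+\psi_i(y)-\phi_i(y).
\end{equation}
Put $\alpha=\sum_i\phi_i(x_i)$ and $\beta=\sum_i\big(\phi_i(x_i^*)+\psi_i(x_i)\big)$.

A time subscript $k$ means evaluation at $w_k$, and a hat means evaluation at $\hat w_k$. Let $d_k=U_{i_k}g(\hat w_k)$. Terms with negative time index are zero. Define
\begin{gather*}
\Delta_k=\eta\sum_{t=k-T+1}^{k}\|d_t\|,\qquad \rho_k=\Delta_k(\sqrt{q_k}+\Delta_k),\qquad \omega_k=\|(\hat u_k-u_k)\mu_k\|,\\
s_k=q_k+\alpha_k+\beta_k+\rho_k+\omega_k .
\end{gather*}
Call a nonnegative sequence $a_k$ {\it small} if $\Sigma[a_k]\le O(\epsilon)\Sigma[s_k]+C$ for all multiples $K$ of $T$. Here and below, $C$ is any finite number independent of $K$. We will show that $s_k$ is itself small.

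{\it Step 1: $\rho_k$ is small.} The number $\Delta_k$ bounds $\|\hat w_k-w_k\|$ and all distances among $w_{k-T+1},\dots,w_{k+1}$. So $d_k=U_{i_k}g_k+O(\Delta_k)$, and Cauchy--Schwarz gives
\[
\Sigma[\Delta_k^2]\le(\eta T)^2\,\Sigma[\|d_k\|^2]\le O(\epsilon^2)\,\Sigma[q_k+\Delta_k^2].
\]
Thus $\Sigma[\Delta_k^2]\le O(\epsilon^2)\Sigma[q_k]$, and by Cauchy--Schwarz again $\Sigma[\rho_k]\le O(\epsilon)\Sigma[q_k]$.

{\it Step 2: $\alpha_k$ and $\|g_k^x\|^2+\|g_k^z\|^2$ are small.} Consider the gap function
\[
G(w)=\max_{y\in\mathcal C}\Big\{\ip{H(w)}{Q(w-y)}-\tfrac12\|w-y\|^2_{QD^{-1}}\Big\}\ge0 .
\]
The maximizer is $y=w+g(w)$, because $Q$ and $D$ act as scalars on each $\Omega_i$. Let $j$ be a multiple of $T$, and let $j\le k<j+T$. Using the maximizer for $w_{k+1}$ as a trial point for $w_k$, we obtain
\begin{align}
G_{k+1}-G_k&\le-\ip{H_{k+1}-H_k}{Qg_{k+1}}+\eta\ip{H_k+D^{-1}g_{k+1}}{Qd_k}+\tfrac{\eta^2}{2}\|d_k\|^2_{QD^{-1}}\notag\\
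&=-\ip{H_{k+1}-H_k}{Qg_j}-\eta\ip{\nu(w_k)}{Qd_k}+O(\eta\rho_k).\label{gap}
\end{align}

Consider first the second term of \eqref{gap}. Let $i=i_k$, take $\phi_i,\nu_i,\tilde x_i$ at $w_k$, and let $\nu_i',\tilde x_i'$ be the values at $\hat w_k$. Since $\hat x_{i,k}=x_{i,k}$, we have $\ip{\nu(w_k)}{Qd_k}=p_i\big(\phi_i(x_{i,k})-\phi_i(\tilde x_i')\big)$. By \eqref{normal}, $\phi_i(\tilde x_i')\le\ip{\nu_i-\nu_i'}{\tilde x_i-\tilde x_i'}=O(\Delta_k^2)$. Therefore
\[
\E\ip{\nu(w_k)}{Qd_k}\ge p_{\min}^2\E\alpha_k-O(\E\rho_k).
\]

The first term of \eqref{gap} telescopes over the window $j\le k<j+T$ to $-\ip{H_{j+T}-H_j}{Qg_j}$. We compare $w_{j+T}$ with the averaged step $w'=w_j+\eta TQg_j$, which lies in $\mathcal C$. By \eqref{mono},
\begin{align*}
\ip{H(w')-H_j}{Qg_j}&\ge\eta T\big(\upsilon\|(Qg_j)^x\|^2+2\sigma\|\bA(Qg_j)^x+\bV(Qg_j)^z\|^2\big)\\
&\ge c_1\eta T\big(\|g_j^x\|^2+\|g_j^z\|^2\big)
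\end{align*}
for some $c_1>0$ depending only on the data. The last step holds because $g^z\in\ran\bV^T$, where the quadratic form is definite. Indeed, if it vanishes, then $g^x=0$ and $\bV(Qg)^z=0$, so $(Qg)^z\perp g^z$ and $g^z=0$. Moreover, with sums over the window,
\[
w_{j+T}-w'=\eta\sum_k(U_{i_k}-Q)g_j+O\Big(\eta\sum_k\Delta_k\Big).
\]
Given $\mathcal F_j$, the vectors $(U_{i_k}-Q)g_j$ are independent and centered, with norm at most $\|g_j\|$. So their sum has mean norm at most $\sqrt T\|g_j\|\le\epsilon T\|g_j\|$. Combining these estimates with $g_j=g_k+O(\Delta_k)$ yields
\[
\E[G_{j+T}-G_j]\le-\eta\sum_{k=j}^{j+T-1}\E\Big[p_{\min}^2\alpha_k+c_1\big(\|g_k^x\|^2+\|g_k^z\|^2\big)-O(\epsilon q_k+\rho_k)\Big].
\]
Summing over the windows proves the claim, since $G\ge0$.

{\it Step 3: $\omega_k$ is small.} An update multiplies any nonnegative affine function of $x_i\in\Omega_i$ by at least $1-\eta$. Since $(1-\eta)^\Psi\ge\frac12$, the value of such a function at $\hat x_{i,k}$ is at most twice its value at $x_{i,k}$. The entries of $\hat Y_k\mu_k$ are $\ip{A_i^T\mu_k}{\hat x_{i,k}-x_i^*}$. So \eqref{mu} and \eqref{split}, taken at $w_k$ with $y=\hat x_{i,k}$, give $\hat Y_k\mu_k=O(s_k)$.

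Put $v_k=Ju_k\mu_k\in\ran J$. From $u_{k+1}-u_k=\eta U_{i_k}(J\hat u_k+B\hat Y_k)$ we get
\[
(u_{k+1}-u_k)\mu_k=\eta U_{i_k}v_k+O(\eta s_k).
\]
Also $Ju_{k+1}(\mu_{k+1}-\mu_k)=O\big(\eta(\sqrt{q_k}+\Delta_k)^2\big)=O(\eta s_k)$. Hence $v_{k+1}=v_k+\eta JU_{i_k}v_k+O(\eta s_k)$, and Lemma \ref{linear} gives
\[
\E|v_{k+1}|\le(1-c_0\eta)\E|v_k|+O(\eta\,\E s_k).
\]
Summing shows that $\Sigma[|v_k|]\le O(1)\Sigma[s_k]+C$, and so
\begin{equation}\label{variation}
\Sigma\big[\|(u_{k+1}-u_k)\mu_k\|\big]\le O(\eta)\Sigma[s_k]+C .
\end{equation}
Finally,
\[
\omega_k\le\sum_{t=k-\Psi}^{k-1}\|(u_{t+1}-u_t)\mu_k\|\le\sum_{t=k-\Psi}^{k-1}\|(u_{t+1}-u_t)\mu_t\|+\Delta_k^2 .
\]
The claim follows from \eqref{variation}, $\eta\Psi\le\epsilon$ and Step 1.

{\it Step 4: $\beta_k$, $\|x_k-x^*\|^2$ and $\|g_k^\Lambda\|^2$ are small.} The maps $H$ and $\nu$ are constant on the affine set $w^*+\{0\}\times\ker\bV\times\{0\}$. Let $w_k^*$ be its nearest point to $w_k$ in the norm $\|\cdot\|_{(QD)^{-1}}$, and let $W_k=\frac12\|w_k-w_k^*\|^2_{(QD)^{-1}}$. By Step 0,
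\[
w_k-w_k^*=col(\mathbf 1_N\otimes\mu_k,0,0)+O(\sqrt{q_k}).
\]
The vector $d_k-U_{i_k}g_k$ is $O(\Delta_k)$. Its only possibly nonzero multiplier block is $\sigma\sum_lV_{i_kl}(\hat z_{l,k}-z_{l,k})$, whose inner product with $\mu_k$ is $O(\omega_k)$. Using $w_k^*$ as a trial point for $w_{k+1}$, we get
\[
W_{k+1}-W_k\le\eta\ip{w_k-w_k^*}{(QD)^{-1}U_{i_k}g_k}+O\big(\eta(\rho_k+\omega_k)\big).
\]
The conditional mean of $(QD)^{-1}U_{i_k}g_k$ is $D^{-1}g_k=-(H_k-H(w_k^*))-(\nu(w_k)-\nu^*)$. So \eqref{mono} and \eqref{split} give
\[
\E[W_{k+1}-W_k]\le-\eta\,\E\big[\upsilon\|x_k-x^*\|^2+2\sigma\|r(w_k)\|^2+\beta_k\big]+O\big(\eta\,\E[\alpha_k+\rho_k+\omega_k]\big).
\]
Summing over $k$ proves the claim, by Steps 1--3 and $g^\Lambda=\sigma r$.

{\it Step 5: conclusion.} We have shown that $\Sigma[s_k]\le O(\epsilon)\Sigma[s_k]+C$. For $\epsilon$ small enough, independently of $w^*$, it follows that $\sum_k\E s_k<\infty$. Hence $q_k\to0$ a.s. This gives $x_k\to x^*$, $r(w_k)\to0$ and, by \eqref{mu}, $\lambda_{i,k}-\lambda_{1,k}\to0$. Since $g_k^x\to0$, every cluster point of $\lambda_{1,k}$ satisfies \eqref{kkt}. As $\mu_k$ is the first row of $u_k$,
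\[
\big|\,\|\mu_{k+1}\|^2-\|\mu_k\|^2\big|\le2\|(u_{k+1}-u_k)\mu_k\|+\Delta_k^2 .
\]
The right side is a.s.\ summable by \eqref{variation} and $\Delta_k^2\le s_k$. So $\|\lambda_{1,k}-\lambda^*\|$ converges a.s.\ for each multiplier $\lambda^*$, and Lemma \ref{opial} gives \eqref{goal}. \hfill$\Box$

\begin{rem}
The proof does not use that the variables of an inactive player share one delay. Each $x_j$, $\lambda_j$ and $z_l$ may have its own.
\end{rem}

\section{Conclusions}\label{concl}

The step-size range in \cite[Theorem 2]{YP} is too large, even for two players without delays. In the ARock model, one factor $\kappa$ repairs it, and the proof reduces to one inequality and one summation. For ADAGNES as defined, the claimed convergence holds for all rates and bounded delays once $\eta(\Psi+1)$ is small enough. We have not determined the largest admissible $\eta$, nor treated the partial decision information algorithm of \cite{YP}.

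\begin{thebibliography}{99}
\bibitem{YP} P. Yi and L. Pavel, ``Asynchronous distributed algorithms for seeking generalized Nash equilibria under full and partial decision information,'' arXiv:1801.02967, 2018. Statements and numbering refer to the arXiv version.
\bibitem{ARock} Z. Peng, Y. Xu, M. Yan and W. Yin, ``ARock: an algorithmic framework for asynchronous parallel coordinate updates,'' {\it SIAM J. Sci. Comput.}, vol. 38, 2016.
\bibitem{Cen} C. Cenedese, G. Belgioioso, S. Grammatico and M. Cao, ``An asynchronous distributed and scalable generalized Nash equilibrium seeking algorithm for strongly monotone games,'' arXiv:2005.03507.
\bibitem{Li} H. Li, L. Ran, L. Zheng, Z. Li, J. Hu, J. Li and T. Huang, ``Distributed generalized Nash equilibria seeking algorithms involving synchronous and asynchronous schemes,'' arXiv:2402.03669.
\bibitem{CF} Z. Peng, T. Wu, Y. Xu, M. Yan and W. Yin, ``Coordinate friendly structures, algorithms and applications,'' {\it Ann. Math. Sci. Appl.}, vol. 1, 2016.
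\bibitem{Wu} T. Wu, K. Yuan, Q. Ling, W. Yin and A. H. Sayed, ``Decentralized consensus optimization with asynchrony and delays,'' arXiv:1612.00150.
\bibitem{LP} P. Latafat and P. Patrinos, ``Primal-dual algorithms for multi-agent structured optimization over message-passing architectures with bounded communication delays,'' arXiv:1809.07199.
\bibitem{Condat} L. Condat, ``A primal-dual splitting method for convex optimization involving Lipschitzian, proximable and linear composite terms,'' {\it J. Optim. Theory Appl.}, vol. 158, 2013.
\bibitem{Vu} B. C. V\~u, ``A splitting algorithm for dual monotone inclusions involving cocoercive operators,'' {\it Adv. Comput. Math.}, vol. 38, 2013.
\bibitem{BT} D. P. Bertsekas and J. N. Tsitsiklis, {\it Parallel and Distributed Computation: Numerical Methods}. Prentice-Hall, 1989.
\bibitem{Fuk} M. Fukushima, ``Equivalent differentiable optimization problems and descent methods for asymmetric variational inequality problems,'' {\it Math. Program.}, vol. 53, 1992.
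\bibitem{XW} Y. Xia and J. Wang, ``On the stability of globally projected dynamical systems,'' {\it J. Optim. Theory Appl.}, vol. 106, 2000.
\bibitem{RS} H. Robbins and D. Siegmund, ``A convergence theorem for non negative almost supermartingales and some applications,'' in {\it Optimizing Methods in Statistics}. Academic Press, 1971.
\bibitem{CP} P. L. Combettes and J.-C. Pesquet, ``Stochastic quasi-Fej\'er block-coordinate fixed point iterations with random sweeping,'' {\it SIAM J. Optim.}, vol. 25, 2015.
\bibitem{FP} F. Facchinei and J.-S. Pang, {\it Finite-Dimensional Variational Inequalities and Complementarity Problems}. Springer, 2003.
\bibitem{Rock} R. T. Rockafellar, {\it Convex Analysis}. Princeton University Press, 1970.
\end{thebibliography}

\end{document}
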